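\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\supp}{\operatorname{supp}}

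\begin{document}

\title[Threefolds with numerically trivial automorphisms]{Classification of threefolds of maximal Albanese dimension with numerically trivial automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J50, 14J30, 14E20}
\keywords{Numerically trivial automorphism, maximal Albanese dimension, threefolds isogenous to a product}

\begin{abstract}
Let $X$ be a smooth projective threefold of general type and of maximal Albanese dimension, and let $G$ be a nontrivial group of automorphisms acting trivially on $H^*(X,\mathbb{Q})$. We classify the pairs $(X,G)$ up to birational equivalence and abelian \'etale covers. They belong to seven explicit families, each of which occurs. This gives a birational solution to a problem of Cai, Liu and Zhang.

The possible groups are exactly $\mathbb{Z}_2$, $\mathbb{Z}_3$, $\mathbb{Z}_4$ and $\mathbb{Z}_2^2$; the group $\mathbb{Z}_4$ had been thought impossible. If $K_X$ is ample, only $\mathbb{Z}_2$ and $\mathbb{Z}_2^2$ occur, which answers a question of Zhao. The classification also holds in any dimension when $\chi(\omega_X)>0$ and the Albanese variety has at most three simple factors.
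\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective variety. The kernel of the representation of $\Aut(X)$ on $H^*(X,\QQ)$ is denoted by $\Aut_{\QQ}(X)$, and its elements are called \emph{numerically trivial}. This group is finite when $X$ is of general type, and it is trivial for curves of genus at least $2$. In higher dimension the basic problem is to find the varieties for which it is not trivial.

For surfaces the problem has a long history; see for instance
\begin{itemize}
\item \cite{BR75} for K3 surfaces and \cite{MN84} for Enriques surfaces;
\item \cite{Cai04,CLZ13,CL18,Liu18,CF26} for surfaces of general type.
\end{itemize}
For surfaces of general type and of maximal Albanese dimension it is settled by the following result.

\begin{theorem}[\cite{CLZ13,Liu18}]
Let $S$ be a minimal surface of general type with $q(S)\geq2$ and $\Aut_{\QQ}(S)\neq\{1\}$. Then $q(S)=2$, $\Aut_{\QQ}(S)\cong\ZZ_2$, and $S$ is isogenous to a product of curves.
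\end{theorem}

Cai, Liu and Zhang proposed to classify the threefolds of general type and of maximal Albanese dimension with nontrivial $\Aut_{\QQ}(X)$ \cite[Remark 2.8]{CLZ13}. Zhao \cite{Zhao} proved that $|\Aut_{\QQ}(X)|\leq6$ for minimal threefolds of this kind with Gorenstein quotient singularities. He found examples isogenous to a product of curves with groups $\ZZ_2$ and $\ZZ_2^2$, and asked whether these are the only nontrivial groups for threefolds of maximal Albanese dimension isogenous to a product. Jiang, Liu and Zhao \cite{JLZ} then obtained the sharp bound $|\Aut_{\QQ}(X)|\leq 4$. They deduced it from Jiang's study of eventual paracanonical maps \cite{Jiang}, which is the closest predecessor of the present work.

In this paper we determine the varieties themselves. We describe them as generically finite covers $a\colon X\to A$ of subvarieties of abelian varieties, with a group $G$ acting birationally over $A$. The words \emph{after an isogeny} mean that we replace $X\to A$ by $X\times_AA'\to A'$ for some isogeny $A'\to A$.

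\begin{definition}\label{def:types}
A pair $(X,G)$ is of \emph{type I} if $A=K_1\times K_2\times A_0$ with $K_1,K_2$ simple, $X$ is birational over $A$ to a fibre product
$$Y_1\times_BY_2,$$
where $B\to A_0$ is generically finite onto its image and $Y_i\to K_i\times B$ is a double cover with involution $\iota_i$, and $G\cong\ZZ_2$ is generated by $(\iota_1,\iota_2)$. Here $B$ may be a point.

In the other six types $a$ is surjective and $A$ has three simple factors. We set $F=\CC(A)$ and give the field $\CC(X)$. In types II, IV, V and VI we have $A=A_1\times A_2\times A_3$ with $A_i$ simple, and $f_i\in\CC(A_i)$.
\begin{description}
\item[Type II] $F(\sqrt{f_1f_2},\sqrt{f_1f_3},\sqrt h)$, of degree $8$, with $h\in\CC(A_2\times A_3)(\sqrt{f_2f_3})$. The generator of $G\cong\ZZ_2$ changes the signs of the three displayed roots.
\item[Type III] $F(\sqrt{h_1},\dots,\sqrt{h_4})$, of degree $8$, where each $h_i$ comes from a quotient of $A$ of smaller dimension and $h_1h_2h_3h_4$ is a square in $F$. The generator of $G\cong\ZZ_2$ changes the four signs.
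\item[Type IV] $F(\sqrt[3]{f_1/f_2},\sqrt[3]{f_2/f_3})$, of degree $9$. The group $G\cong\ZZ_3$ multiplies both roots by the same cube root of unity.
\item[Type V] $F(u,v)$, of degree $8$, with $u=\sqrt{f_1}\sqrt[4]{f_3}$ and $v=\sqrt{f_2}\sqrt[4]{f_3}$. The group $G\cong\ZZ_4$ acts by $(u,v)\mapsto(\zeta u,\zeta^{-1}v)$, where $\zeta^4=1$.
\item[Type VI] $F(\sqrt{f_1f_2},\sqrt{f_1f_3})$, of degree $4$. The group $G\cong\ZZ_2^2$ is the whole Galois group.
\item[Type VII] $F(\sqrt{f_if_j}:1\leq i<j\leq4)$, of degree $8$, where each $f_i$ is a possibly constant function on a simple quotient of $A$. The group $G\cong\ZZ_2^2$ is the stabilizer of $\sqrt{f_1f_2f_3f_4}$ in the Galois group.
\end{description}
\end{definition}

For threefolds of types II--VII the simple factors of $A$ are elliptic curves. The threefolds of types IV, V and VI are then birational to quotients of a product of three curves by a group of order $3$, $2$ and $2$ respectively. Type VI is the example of Ein and Lazarsfeld \cite{EL97}, which was characterized by Chen, Debarre and Jiang \cite{CDJ14}.

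Let $\Aut_\omega(X)$ be the group of birational automorphisms of $X$ which preserve each fibre of the Albanese map and act trivially on $H^0(X,\omega_X)$. It contains $\Aut_{\QQ}(X)$ if $X$ is a threefold of general type or if $\chi(\omega_X)\neq0$; see Lemma \ref{lem:inclusion}. Our main result is the following.

\begin{theorem}[Theorems \ref{thm:two} and \ref{thm:three}]\label{thm:main}
Let $X$ be a smooth projective variety of general type and of maximal Albanese dimension. Assume that $\dim X=3$, or that the Albanese variety of $X$ has at most three simple factors. Let $G$ be a nontrivial subgroup of $\Aut_\omega(X)$. Then, after an isogeny, $(X,G)$ is of one of the types I--VII.
\end{theorem}

The proof is a study of the monodromy of the Albanese map. Let $\Omega$ be a general fibre, and let $W\subset\CC^\Omega$ be the complement of the $G$-invariant functions. As in \cite{Jiang,JLZ}, we start from the Chen--Jiang decomposition \cite{CJ18}. It shows that each irreducible constituent of $W$ is unramified in the direction of some abelian subvariety. On the other hand, every nontrivial normal subgroup of the monodromy group acts nontrivially on at least half of $W$. The abelian subvarieties of $A$ form a projective plane, and these two facts leave very few positions for the branch divisors in this plane. We then recover the monodromy group from the functions in $W$ whose support has at most four points.

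The list cannot be shortened. We call $a\colon X\to A$ \emph{primitive} if it is surjective on fundamental groups; this holds for Albanese maps and is preserved by isogenies.

\begin{theorem}[Theorem \ref{thm:twist} and Examples \ref{ex:I}--\ref{ex:VII}]\label{thm:converse}
Every primitive pair $(X,G)$ of one of the types I--VII agrees, after an isogeny, with a pair for which $G$ acts trivially on all holomorphic forms, and on the rational cohomology of the normal model finite over $A$. Moreover, each of the seven types is realized by a smooth projective threefold $X$ of general type and a subgroup $G\subseteq\Aut_{\QQ}(X)$.
\end{theorem}

The classification is birational, whereas $\Aut_{\QQ}(X)$ depends on the smooth model. We do not list the singularities of the branch divisor for which some resolution remains numerically trivial. This is not needed for the following consequences.

\begin{corollary}\label{cor:main}
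Let $X$ be a smooth projective threefold of general type and of maximal Albanese dimension.
\begin{enumerate}[(1)]
\item $\Aut_{\QQ}(X)$ is one of $\{1\}$, $\ZZ_2$, $\ZZ_3$, $\ZZ_4$, $\ZZ_2^2$, and all five groups occur.
\item If $q(X)\geq4$ and $\Aut_{\QQ}(X)\neq\{1\}$, then $\Aut_{\QQ}(X)\cong\ZZ_2$, and an abelian \'etale cover of $X$ is birational to the fibre product of two families of bielliptic curves over a curve of genus at least $2$.
\item If the canonical model of $X$ is Gorenstein, then $\Aut_{\QQ}(X)\not\cong\ZZ_4$. The group $\ZZ_3$ occurs for a smooth minimal threefold.
\item If $K_X$ is ample, then $\Aut_{\QQ}(X)\cong\ZZ_2^k$ with $k\leq2$. There are such threefolds with $k=2$ which are not isogenous to a product of curves.
\end{enumerate}
\end{corollary}

Part (4) applies to threefolds isogenous to a product, of mixed or unmixed type, and so answers the question at the end of \cite{Zhao} affirmatively. Part (1) corrects the assertion in \cite[Theorem 1.3]{JLZ} that a group $\Aut_{\QQ}(X)$ of order $4$ is always $\ZZ_2^2$. For this reason we verify the example with group $\ZZ_4$ by a direct computation; see Example \ref{ex:V} and Remark \ref{rem:JLZ}.

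\section{Notations and preliminaries}

We work over $\CC$. Simple abelian varieties are nonzero, and simple factors are counted with multiplicity, up to isogeny. For a finite set $\Omega$ we give $\CC^\Omega$ its standard Hermitian product, and $\delta_x$ is the characteristic function of $x\in\Omega$. We often use two elementary facts: the centralizer of a transitive permutation group acts freely, and a transitive abelian permutation group is its own centralizer.

\subsection{Automorphisms over the Albanese variety}

\begin{lemma}\label{lem:inclusion}
If $X$ is a smooth projective threefold of general type, or a smooth projective variety with $\chi(\omega_X)\neq0$, then $\Aut_{\QQ}(X)\subseteq\Aut_\omega(X)$.
\end{lemma}
\begin{proof}
An element of $\Aut_{\QQ}(X)$ acts trivially on $H^0(X,\omega_X)$, and acts on the Albanese variety by a translation. If $\chi(\omega_X)\neq0$, it has a fixed point by the holomorphic Lefschetz formula, so the translation is trivial. For threefolds of general type the translation is trivial by \cite[Proposition 2.6]{JLZ}.
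\end{proof}

\subsection{Monodromy}\label{sec:mon}
Let $X$ be smooth and projective, and let $a\colon X\to A$ be a primitive morphism to an abelian variety, generically finite onto its image $Z$. Choose a smooth dense open set $U\subseteq Z$ over which $a$ is finite \'etale. Let $\Omega$ be a fibre over $U$, and let $\Gamma$ be the monodromy group, a transitive permutation group on $\Omega$. The group $\Bir(X/A)$ of birational automorphisms over $A$ is the centralizer of $\Gamma$.

A prime divisor $D\subset Z$ which meets the smooth locus determines a conjugacy class in $\Gamma$, whose elements we call the \emph{meridians} of $D$. We call $D$ a \emph{branch component} if they are nontrivial.

Let $A_Z$ be the identity component of the stabilizer of $Z$ in $A$. For an abelian subvariety $K\subseteq A_Z$, we denote by
$$N_K\trianglelefteq\Gamma$$
the subgroup generated by the meridians of all prime divisors that are not $K$-invariant. Such divisors meet the smooth locus, because the singular locus of $Z$ is $K$-invariant. We have $N_{K+K'}=N_KN_{K'}$. A \emph{direction} is a simple abelian subvariety of $A_Z$.

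After an isogeny $X$ remains connected and $a$ remains primitive. The set $\Omega$, the set of all meridians and the groups $N_K$ do not change, while $\Gamma$ may become smaller. If $Z=A$, the quotient of $\Gamma$ by the subgroup generated by the meridians is a quotient of $\pi_1(A)$. So in this case $\Gamma$ is generated by meridians after an isogeny.

\begin{lemma}\label{lem:descent}
Let $X_1\to Z$ be the intermediate cover defined by a quotient of the $\Gamma$-set $\Omega$ on which $N_K$ acts trivially. Suppose that $A=K\times A_0$, which can be achieved by an isogeny, and write $Z=K\times Z_0$. After base change by multiplication by a suitable integer on $K$, the cover $X_1$ is birational over $Z$ to $K\times Y$ for some cover $Y\to Z_0$.

In particular, if $X$ is of general type, then $N_K\neq\{1\}$ for every $K\neq0$.
\end{lemma}
\begin{proof}
By purity of the branch locus, there is a smooth dense open set $U_0\subseteq Z_0$ such that the normalization of $K\times U_0$ in $\CC(X_1)$ is \'etale. It corresponds to a finite set with an action of $\pi_1(K)\times\pi_1(U_0)$, and $n\pi_1(K)$ acts trivially for some $n>0$. The last assertion holds because $K\times Y$ is not of general type.
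\end{proof}

\subsection{Abelian covers}
When $Z=A$, the \emph{class} of a branch component is the identity component of its stabilizer in $A$.

\begin{lemma}\label{lem:kummer}
Suppose that $Z=A$ and that $\CC(X)/\CC(A)$ is Galois with abelian group $\Lambda$. Let $e_1,\dots,e_r$ generate $\Lambda$, with $e_i^{n_i}=1$, and let $P_1,\dots,P_r$ be abelian subvarieties of $A$, not necessarily distinct. Assume that the meridian of each branch component of class $P$ lies in $\langle e_i:P_i=P\rangle$.

Then, after an isogeny, there are functions $f_i\in\CC(A/P_i)$ with the following property. If $\chi$ is a character of $\Lambda$ and $\chi(e_i)=\exp(2\pi\sqrt{-1}\,k_i/n_i)$, then the $\chi$-eigenspace of $\CC(X)$ is spanned over $\CC(A)$ by $\prod f_i^{k_i/n_i}$.
\end{lemma}
\begin{proof}
Write the meridian of a component $D$ of class $P$ as $\prod e_i^{m_{i,D}}$, with $m_{i,D}=0$ unless $P_i=P$. The divisor $D_i=\sum_Dm_{i,D}D$ comes from $A/P_i$. After pulling back by multiplication by $\prod n_i$, its class in $\mathrm{Pic}(A/P_i)$ is divisible by $n_i$. Thus $D_i\equiv\mathrm{div}(f_i)$ modulo $n_i$ for some $f_i\in\CC(A/P_i)$. The roots $f_i^{1/n_i}$ define a $\prod\ZZ_{n_i}$-torsor over $\CC(A)$, and the induced $\Lambda$-torsor has the same meridians as $X$. The two $\Lambda$-torsors therefore differ by one which is \'etale over $A$, and an isogeny makes this one trivial.
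\end{proof}

\subsection{The Chen--Jiang decomposition}
We use the following result of Chen and Jiang \cite[Theorem 1.1]{CJ18}; for the passage to direct summands see \cite[Proposition 3.6]{LPS20}.

\begin{theorem}\label{thm:CJ}
Let $b\colon Y\to A$ be a morphism from a smooth projective variety to an abelian variety, generically finite onto its image. Every direct summand of $b_*\omega_Y$ is a direct sum of sheaves $\alpha\otimes p^*\cM$, where $\alpha\in\mathrm{Pic}^0(A)$ is torsion, $p\colon A\to A/K$ is the quotient by an abelian subvariety, and $\cM$ is M-regular.
\end{theorem}

The only property of M-regular sheaves that we need is that a nonzero one has sections after tensoring with any element of $\mathrm{Pic}^0$ \cite{PP03}.

\section{The non-invariant part of the monodromy}

Let $X$ be of general type and of maximal Albanese dimension, let $a\colon X\to A$ be its Albanese map, and let $G$ be a nontrivial subgroup of $\Aut_\omega(X)$. We denote by $W\subset\CC^\Omega$ the orthogonal complement of the $G$-invariant functions. It is a representation of $\Gamma\times G$. For a normal subgroup $N$ of $\Gamma$ we write
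$$W=W^N\oplus W_N,$$
where $W_N$ is the sum of the irreducible $\Gamma$-submodules on which $N$ acts nontrivially.

\begin{theorem}\label{thm:degenerate}
For every irreducible $\Gamma$-submodule $V\subseteq W$ there is a direction $K$ such that $N_K$ acts trivially on $V$. Equivalently,
\begin{equation}\label{eq:star}
W=\sum_{K\text{ direction}}W^{N_K}.
\end{equation}
\end{theorem}
\begin{proof}
Let $b\colon Y\to A$ be a smooth $\Gamma$-equivariant model of the Galois closure of $X\to Z$, so that $X$ is birational to $Y/H$ for a point stabilizer $H\subset\Gamma$. Write $b_*\omega_Y=\bigoplus_VV\otimes\cF_V$, the sum being over the irreducible representations of $\Gamma$. Each $\cF_V$ is a nonzero torsion-free sheaf on $Z$. We have
$$H^0(X,\omega_X)=\bigoplus_VV^H\otimes H^0(A,\cF_V),\qquad\CC^\Omega\cong\bigoplus_VV^H\otimes V^*,$$
and $G$ acts through the factors $V^H$. Since $W$ is self-dual, $V$ occurs in $W$ if and only if $G$ acts nontrivially on $V^H$. For such a $V$ we get $H^0(A,\cF_V)=0$.

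Take a nonzero summand $\alpha\otimes p^*\cM$ of $\cF_V$ as in Theorem \ref{thm:CJ}, with $p\colon A\to A/K$. It has no sections, so $k=\dim K>0$. Its support is $Z$, so $K\subseteq A_Z$. Let $K_z\subseteq Z$ be a general coset of $K$, and put $Y_z=b^{-1}(K_z)$. This is a smooth, possibly disconnected, variety. By generic base change, $(b_*\omega_Y)|_{K_z}\cong b_*\omega_{Y_z}$ equivariantly. As $\alpha|_{K_z}$ is a summand of $\cF_V|_{K_z}$, the representation $V$ occurs in
$$H^k(K_z,b_*\omega_{Y_z}\otimes\alpha^{-1})\cong H^k(Y_z,\omega_{Y_z}\otimes b^*\alpha^{-1})\cong H^0(Y_z,b^*\alpha)^*.$$
Here we have used Grauert--Riemenschneider vanishing and Serre duality.

Let $\gamma$ be a meridian of a branch component $D$ which is not $K$-invariant. Then $\gamma$ fixes pointwise a prime divisor of $Y$ dominating $D$. This divisor dominates $Z/K$, hence also the Stein factorization of $Y\to Z/K$. So $\gamma$ has a fixed point on every component of $Y_z$. It acts trivially on the fibre of $b^*\alpha$ at such a point. A section of a torsion line bundle on a connected smooth projective variety is determined by its value at one point, so $\gamma$ acts trivially on $H^0(Y_z,b^*\alpha)$. Thus $N_K$ acts trivially on $V$. Finally, replace $K$ by one of its simple abelian subvarieties.
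\end{proof}

Condition \eqref{eq:star} is preserved by isogenies, and so is the fact that $N_K\neq\{1\}$ for $K\neq0$. These are the only consequences of our hypotheses used in the next two sections. We may therefore perform isogenies freely, although $a$ may then cease to be the Albanese map.

\begin{lemma}\label{lem:half}
\begin{enumerate}[(1)]
\item Two permutations of $\Omega$ which agree on $W$ are equal.
\item If $N\neq\{1\}$ is a normal subgroup of $\Gamma$, then $\dim W^N\leq\frac12\dim W\leq\dim W_N$.
\item If equality holds in (2), then the $N$-orbits have two elements. The involution $\iota_N$ exchanging the two points of each orbit commutes with $\Gamma$ and $G$. It acts on an irreducible $\Gamma$-submodule of $\CC^\Omega$ by $+1$ if $N$ acts trivially on it, and by $-1$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
For $1\neq\sigma\in G$ we have $0\neq\delta_x-\delta_{\sigma x}\in W$. The image of this function under a permutation determines the image of $x$, which proves (1).

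All $N$-orbits have the same size $d\geq2$, and $G$ permutes them. As $G$ acts freely on $\Omega$,
$$\dim W^N=|\Omega/N|-|\Omega/NG|\leq\frac{|\Omega|}d\Bigl(1-\frac1{|G|}\Bigr)=\frac{\dim W}d.$$
This gives (2), and shows that $d=2$ in the case of equality. Then $\iota_N$ acts on $\CC^\Omega$ as $2e-1$, where $e$ is the projection onto the $N$-invariants, and (3) follows.
\end{proof}

\section{Fibre products of double covers}

In this section we prove the following result, which is valid in every dimension.

\begin{theorem}\label{thm:two}
If $A_Z$ has at most two simple factors, then $(X,G)$ is of type I after an isogeny.
\end{theorem}

We say that \emph{two directions suffice} if $W=W^{N_{K_1}}+W^{N_{K_2}}$ for some directions $K_1,K_2$.

\begin{lemma}\label{lem:two}
If two directions suffice, then $(X,G)$ is of type I after an isogeny.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:half}, the sum is direct and equality holds for both $N_{K_1}$ and $N_{K_2}$. In particular $K_1\neq K_2$, so $K_1\cap K_2$ is finite. Let $\iota_1,\iota_2$ be the corresponding involutions. They commute, and $\iota_1\iota_2=-1$ on $W$. Applying this to $\delta_x-\delta_{\sigma x}$ gives $\iota_1\iota_2x=\sigma x$ for every $1\neq\sigma\in G$. Hence $G=\{1,\iota_1\iota_2\}$.

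We may assume that $A=K_1\times K_2\times A_0$. The group $N_{K_i}$ acts trivially on $\Omega/\iota_i$, and $N_{K_1+K_2}$ acts trivially on $\Omega/\langle\iota_1,\iota_2\rangle$. By Lemma \ref{lem:descent}, after an isogeny there are birational equivalences
$$X/\langle\iota_1,\iota_2\rangle\sim K_1\times K_2\times B,\qquad X/\iota_2\sim Y_1\times K_2,\qquad X/\iota_1\sim K_1\times Y_2,$$
where $Y_i\to K_i\times B$ has degree two. The variety $X$ is birational to the fibre product of the last two over the first, which is $Y_1\times_BY_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
By \eqref{eq:star} we have $A_Z\neq0$. Hence there is a branch component $D$ which is not $A_Z$-invariant. Let $N$ be generated by its meridians, and let $K_1$ be the identity component of its stabilizer in $A_Z$. Then $K_1$ is simple or zero. Let $V\subseteq W_N$ be irreducible, and let $K$ be a direction such that $N_K$ is trivial on $V$. Then $D$ is $K$-invariant, so $K=K_1$. Since $W_N\neq0$, we see that $K_1$ is a direction and $W_N\subseteq W^{N_{K_1}}$.

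Now choose a branch component $D'$ which is not $K_1$-invariant. In the same way we obtain $N'$ and $K_2$ with $W_{N'}\subseteq W^{N_{K_2}}$. As $N'\subseteq N_{K_1}$, we have $W_N\cap W_{N'}=0$. Lemma \ref{lem:half} gives $W=W_N\oplus W_{N'}$, so two directions suffice.
\end{proof}

\section{The case of three simple factors}

Under the hypotheses of Theorem \ref{thm:main}, either $A_Z$ has at most two simple factors, or $Z=A$ and $A$ has exactly three. It remains to prove the following.

\begin{theorem}\label{thm:three}
Suppose that $Z=A$, that $A$ has three simple factors, and that two directions do not suffice. Then $(X,G)$ is of one of the types II--VII after an isogeny.
\end{theorem}

We keep these hypotheses throughout the section. By \S\ref{sec:mon} we may also assume that $\Gamma$ is generated by meridians.

\subsection{Configurations of branch components}
We call an abelian subvariety of $A$ a \emph{point} if it has two simple factors, and a \emph{line} if it is simple. Thus lines are the same as directions. We say that $P$ \emph{lies on} the line $K$ if $K\subseteq P$; in particular a line lies only on itself. Two distinct points $P,Q$ lie on a unique line $PQ$, the identity component of $P\cap Q$. Two distinct lines $K,K'$ pass through a unique point $K+K'$. If $P_1,P_2,P_3$ are non-collinear points, then after an isogeny $A=A_1\times A_2\times A_3$ with $A/P_i=A_i$.

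From now on, a \emph{class} means the class of some branch component. The meridians of a branch component act nontrivially on $W$, so by Theorem \ref{thm:degenerate} every class is a point or a line. Let $M_P\trianglelefteq\Gamma$ be generated by the meridians of the components of class $P$, and write $W_P=W_{M_P}$. The group $N_K$ is generated by the $M_P$ with $P$ not on $K$.

The \emph{support} of an irreducible representation of $\Gamma$ is the set of classes $P$ such that $M_P$ acts nontrivially on it. We call the representation \emph{degenerate} if its support lies on a line. Thus every irreducible submodule of $W$ is degenerate, while the classes do not all lie on one line.

\begin{lemma}\label{lem:config}
One of the following holds.
\begin{enumerate}[(a)]
\item All classes are points, and there are four of them no three of which are collinear.
\item There is a line $K$ such that exactly one class $P$ is not on $K$, and $P$ is a point.
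\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that a line $K$ is a class. The irreducible submodules of $W_K$ have support on $K$. So for any class $P$ off $K$ we have $W_P\subseteq W^{M_K}$, and Lemma \ref{lem:half} gives $W_P=W^{M_K}\neq0$. Hence the support of every irreducible submodule of $W^{M_K}$ contains all the classes off $K$. If these include a line or two points, they lie on a unique line $K'$, and the directions $K,K'$ suffice. Therefore (b) holds.

Suppose that all classes are points and that (a) fails. Choose three non-collinear classes. Every other class lies on a side of their triangle. If two other classes were on different sides, then together with the two vertices not common to those sides they would satisfy (a). So all other classes lie on one side, and (b) holds.
\end{proof}

\subsection{Four points in general position}

\begin{proposition}\label{prop:four}
In case (a), $(X,G)$ is of type III or VII after an isogeny.
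\end{proposition}

We first note a case that will occur twice.

\begin{lemma}\label{lem:III}
If $\Gamma\cong\ZZ_2^3$ and $|G|=2$, then $(X,G)$ is of type III after an isogeny.
\end{lemma}
\begin{proof}
The cover is Galois and $G\subset\Gamma$. The four characters which are nontrivial on $G$ generate the dual group and have trivial product. They are degenerate, so by Lemma \ref{lem:descent} the corresponding double covers come from lower-dimensional quotients of $A$ after an isogeny.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:four}]
Let $P_1,\dots,P_4$ be the four classes. A line contains at most two of them, so $\sum\dim W_{P_i}\leq2\dim W$. By Lemma \ref{lem:half} equality holds. Hence the support of each irreducible submodule of $W$ contains exactly two of the $P_i$, and we get commuting involutions $\iota_i=\iota_{M_{P_i}}$. Their product is trivial on $W$, so it is the identity. The group $\Lambda=\langle\iota_1,\dots,\iota_4\rangle$ therefore has order at most $8$. It centralizes $\Gamma$, so it acts freely, and its eigenspaces in $\CC^\Omega$ all have the same dimension.

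The $\Lambda$-invariant functions are orthogonal to $W$, and so are $G$-invariant. Thus $G$ preserves the $\Lambda$-orbits. Since both groups centralize $\Gamma$, we get $G\subseteq\Lambda$. Consequently $W$ is the sum of the eigenspaces of the $t=|\Lambda|-|\Lambda/G|$ characters that are nontrivial on $G$. Each of these characters takes the value $-1$ on exactly two involutions $\iota_i,\iota_j$, and the irreducible submodules of its eigenspace have support on $P_iP_j$. Different characters give different lines, and each $P_i$ lies on exactly $t/2$ of them. So $t$ is even. Since two directions do not suffice, $t=4$ or $6$. Thus $|\Lambda|=8$, and $|G|=2$ or $4$ respectively.

Let $P$ be any further class. It lies on at most two of the six lines $P_iP_j$. By Lemma \ref{lem:half} this forces $t=4$, and $W_P$ is the sum of exactly two of the four eigenspaces. So $\iota_{M_P}$ is defined, and acts on the four eigenspaces with two signs $+$ and two signs $-$. The four characters have trivial product, and any three of them form a basis of the dual group. Hence some element of $\Lambda$ acts on $W$ with the same signs, and $\iota_{M_P}\in\Lambda$.

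We have shown that every $M_P$ preserves the $\Lambda$-orbits. So $\Lambda$ is transitive, $\Gamma=\Lambda$, and $M_{P_i}=\langle\iota_i\rangle$. If $t=4$ we apply Lemma \ref{lem:III}. If $t=6$ there are no further classes, and Lemma \ref{lem:kummer} with $e_i=\iota_i$ gives type VII.
\end{proof}

\subsection{A line and a point}
This is the case in which $\Gamma$ can be non-abelian. We will recognize type II by the following lemma.

\begin{lemma}\label{lem:II}
Let $P_1,P_2,P_3$ be non-collinear points, and suppose that $G=\{1,\sigma\}$ and $|\Omega|=8$. Assume that $\CC(X)$ is the compositum of $\sigma$-stable subfields $L,L'$ of degree $4$ over $\CC(A)$ with the following properties.
\begin{enumerate}[(1)]
\item $L$ is Galois with group $\{1,e_1,e_2,e_3\}\cong\ZZ_2^2$, and $\sigma|_L=e_1$. Each of its branch components has class $P_i$ and meridian $e_i$ for some $i$.
\item $L'$ contains $L^{e_1}$, $\sigma|_{L'}\neq1$, and the classes of its branch components lie on $P_2P_3$.
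\end{enumerate}
Then $(X,G)$ is of type II after an isogeny.
\end{lemma}
\begin{proof}
We may assume $A=A_1\times A_2\times A_3$ with $A_i=A/P_i$. By Lemma \ref{lem:kummer} we may assume $L=\CC(A)(\sqrt{f_1f_2},\sqrt{f_1f_3})$ and $L^{e_1}=\CC(A)(\sqrt{f_2f_3})$. By Lemma \ref{lem:descent} we may assume that $L'$ comes from $A_2\times A_3$. Then $L'=L^{e_1}(\sqrt h)$ with $h\in\CC(A_2\times A_3)(\sqrt{f_2f_3})$, and $\sigma$ changes the sign of $\sqrt h$.
\end{proof}

\begin{proposition}\label{prop:pencil}
In case (b), either $(X,G)$ is of type II after an isogeny, or $\Gamma$ is abelian, all classes are points, and one of the following holds.
\begin{enumerate}[(1)]
\item There are exactly two classes $Q,Q'$ on $K$, the group $M_QM_{Q'}=M_Q\times M_{Q'}$ is $\ZZ_2^2$, and $|\Gamma|=8$.
\item There are exactly two classes $Q,Q'$ on $K$, and $\Gamma=M_Q\times M_{Q'}$, with factors of orders $(2,2)$, $(2,4)$ or $(3,3)$.
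\item There are exactly three classes $Q,Q',Q''$ on $K$, and $\Gamma=M_Q\times M_{Q'}\times M_{Q''}\cong\ZZ_2^3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $M=M_P$, and let $N$ be generated by the $M_S$ with $S$ on $K$. Then $\Gamma=MN$. The map $A\to A/K\times A/P$ is an isogeny, and the complement of the branch locus is the inverse image of a product $U'\times U''$. Its fundamental group is a subgroup of $\pi_1(U')\times\pi_1(U'')$. The loops around components of class $P$ lie in the second factor, and the loops around the other components lie in the first. Hence $M$ and $N$ commute. In particular $M$ permutes the $N$-orbits transitively, by isomorphisms of $N$-sets.

An irreducible submodule of $W_P$ has support $\{P\}$ or $\{P,S\}$ with $S$ a point on $K$. The other irreducible submodules of $W$ have support on $K$. Since two directions do not suffice, at least two supports $\{P,Q\}$ and $\{P,Q'\}$ with $Q\neq Q'$ occur in $W$.

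\smallskip
\noindent\textbf{Step 1.} \emph{Additive functions.}

Let $O$ be an $N$-orbit. For a point class $S$ on $K$, the subgroup $N_{PS}\subseteq N$ is generated by the groups attached to the classes other than $P$ and $S$. Put $O_S=O/N_{PS}$ and $c_S=|O_S|$. Let $\cQ$ be the set of those $S$ with $c_S\geq2$; it contains $Q$ and $Q'$. The group $M_S$ is transitive on $O_S$ and trivial on $O_{S'}$ for $S'\neq S$. So the map
$$O\longrightarrow\bar O=\prod_{S\in\cQ}O_S$$
is surjective. Let $m$ be the common size of its fibres. We have an orthogonal decomposition
$$\CC^O=\CC\oplus\bigoplus_{S\in\cQ}\cA_S(O)\oplus\cR(O),$$
where $\cA_S(O)$ consists of the functions on $O_S$ with sum zero. We call a function on $O$ \emph{additive} if it is orthogonal to $\cR(O)$.

An \emph{$S$-row} of $\bar O$ is a subset obtained by fixing all coordinates except the one in $O_S$. If an additive function $f$ has a nonzero component in $\cA_S(O)$, it is nonconstant on every $S$-row. Its support then meets every $S$-row, and so
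\begin{equation}\label{eq:support}
|\supp f|\geq|O|/c_S\geq2.
\end{equation}
In particular $\delta_x$ is not additive, so $\cR(O)\neq0$. If some additive function has a support of two points, then $m=1$ and $\cQ=\{Q,Q'\}$.

Extend functions by zero, and put $\cA_S=\bigoplus_O\cA_S(O)$ and $\cR=\bigoplus_O\cR(O)$. These are $\Gamma\times G$-submodules of $\CC^\Omega$. By the description of the supports above, $W_P$ is orthogonal to $\cR$, and
\begin{equation}\label{eq:both}
W_P\cap\cA_Q\neq0,\qquad W_P\cap\cA_{Q'}\neq0.
\end{equation}
For $g\in M$ and $\sigma\in G$, the operator $(1-g)(1-\sigma)$ maps $\CC^\Omega$ into $W_P$. Therefore
\begin{equation}\label{eq:kill}
(1-g)(1-\sigma)\cR=0.
\end{equation}

\smallskip
\noindent\textbf{Step 2.} \emph{If $N$ is not transitive, then (1) holds.}

Fix an orbit $O$, and suppose first that $G$ preserves it. Taking $g$ with $gO\neq O$ in \eqref{eq:kill}, we see that $G$ acts trivially on $\cR(O)$. So $\delta_x-\delta_{\sigma x}$ is additive for $x\in O$ and $1\neq\sigma\in G$, and $O=O_Q\times O_{Q'}$. This function takes the value $1$ only once, so it depends on both coordinates. By \eqref{eq:support}, $c_Q=c_{Q'}=2$, and $x,\sigma x$ differ in both coordinates. Thus the complement of the $G$-invariants in $\CC^O$ is $\cA_Q(O)\oplus\cA_{Q'}(O)$. Translating by $M$, we get $W=\cA_Q\oplus\cA_{Q'}$. Then the directions $PQ$ and $PQ'$ suffice, a contradiction.

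So $O$ is moved by some elements of $G$, as well as of $M$. Let $g\in M$ and $\sigma\in G$ be any elements moving $O$, and let $0\neq r\in\cR(O)$. Restricting the identity $r-gr-\sigma r+g\sigma r=0$ to $O$ gives $g\sigma O=O$ and $g\sigma r=-r$. The first equality, valid for every $g$ moving $O$, shows that there are exactly two $N$-orbits. The second shows that $\delta_x+\delta_{g\sigma x}$ is additive for $x\in O$. Hence again $O=O_Q\times O_{Q'}$.

Suppose that $c_Q\geq3$. By \eqref{eq:support}, $\delta_x+\delta_{g\sigma x}$ has no component in $\cA_{Q'}(O)$. So $c_{Q'}=2$ and $g\sigma$ exchanges the two points of $O_{Q'}$. The space $\cA_{Q'}(O)$ is then spanned by one function $f$, and $g\sigma f=-f$ for all $g,\sigma$ moving $O$. It follows that the stabilizers of $O$ in $M$ and in $G$ fix $f$. Therefore $\cA_{Q'}$ is spanned by the $M$-invariant function $f+gf$ and the $G$-invariant function $f+\sigma f=f-gf$. Both are orthogonal to $W_P$, contrary to \eqref{eq:both}.

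Hence $c_Q=2$, and by symmetry $c_{Q'}=2$, so $|\Omega|=8$. The group $N$ acts faithfully on $O$, since the two orbits are isomorphic. So $N=M_Q\times M_{Q'}\cong\ZZ_2^2$, and there are no other classes on $K$. For $\sigma$ moving $O$, the group $\langle N,\sigma\rangle$ is abelian and transitive. It is centralized by $\Gamma=MN$, so it equals $\Gamma$. This is (1).

\smallskip
\noindent\textbf{Step 3.} \emph{A function with small support.}

From now on $N$ is transitive, so $O=\Omega$ and $M$ acts freely. Fix $x\in\Omega$. Since $\delta_x$ generates the $\Gamma$-module $\CC^\Omega$, its projections to the two spaces in \eqref{eq:both} are nonzero. Their stabilizers in $G$ are proper subgroups. A group is not the union of two proper subgroups, so for some $\sigma\in G$ both projections of $(1-\sigma)\delta_x$ are nonzero. By the same argument in $M$, there is $g\in M$ such that both projections of
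$$w=(1-g)(1-\sigma)\delta_x=\delta_x-\delta_{gx}-\delta_{\sigma x}+\delta_{g\sigma x}$$
are nonzero. The function $w$ is additive, and its support meets every $Q$-row and every $Q'$-row. In particular
\begin{equation}\label{eq:four}
|\Omega|/c_Q\leq|\supp w|\leq4,\qquad|\Omega|/c_{Q'}\leq|\supp w|\leq4.
\end{equation}

\smallskip
\noindent\textbf{Step 4.} \emph{If $m\geq2$, then we obtain type II.}

By \eqref{eq:four} we have $m=c_Q=c_{Q'}=2$, $\cQ=\{Q,Q'\}$ and $|\supp w|=4$. Since $w$ is a function on $\bar O$, the sets $\{x,g\sigma x\}$ and $\{gx,\sigma x\}$ are fibres of $\Omega\to\bar O$. Their images differ in both coordinates. As $g$ and $\sigma$ commute with $N$, each of them acts on $\bar O$ by changing both coordinates, and $\tau=g\sigma$ exchanges the two points of every fibre.

Let $g'\in M$ and $\sigma'\in G$ be any nontrivial elements. The function $(1-g')(1-\sigma')\delta_x$ is additive, hence $\tau$-invariant. It is positive at $x$, so it is positive at $\tau x$, and this forces $g'\sigma'x=\tau x$. Thus $g'\sigma'=\tau$. We conclude that $M=\{1,g\}$ and $G=\{1,\sigma\}$.

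Let $L$ and $L'$ be the fields corresponding to $\bar O=\Omega/\tau$ and to $\Omega/g$. The images of $M_P,M_Q,M_{Q'}$ in the Galois group $\ZZ_2^2$ of $L$ are its three subgroups of order two, and the other classes act trivially on $\bar O$. The group $M_P$ acts trivially on $\Omega/g$, while $\sigma$ does not. So Lemma \ref{lem:II} applies with $(P_1,P_2,P_3)=(P,Q,Q')$.

\smallskip
\noindent\textbf{Step 5.} \emph{If $m=1$, then (2) or (3) holds.}

Every fibre of a projection $\Omega\to O_S$ contains a $Q$-row or a $Q'$-row, and so meets $\supp w$. Hence the abelian group $\langle g,\sigma\rangle$ is transitive on each $O_S$. It commutes with $N$, so $N$ acts on $O_S$ through an abelian group. It follows that $N=\prod_{S\in\cQ}M_S$ is abelian, that $|M_S|=c_S$, and that $\cQ$ consists of all the classes on $K$. Since $M$ and $G$ centralize $N$, they are contained in it, and $\Gamma=N$.

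If $|\cQ|\geq3$, then \eqref{eq:four} gives (3). Otherwise we may assume $2\leq c_Q\leq c_{Q'}\leq4$. Suppose that $c_{Q'}=4$ and $c_Q\geq3$. On each of the four $Q$-rows, $w$ is nonzero at exactly one point. The restrictions of $w$ to two such rows differ by a constant and have a common zero, so they are equal. Then $w$ has no component in $\cA_{Q'}$, which is false. Finally, if $(c_Q,c_{Q'})=(2,3)$, then $\Gamma\cong\ZZ_6$. A faithful character occurs in $W$ and is not degenerate, which is impossible. This leaves (2).
\end{proof}

\subsection{The remaining abelian covers}

\begin{proof}[Proof of Theorem \ref{thm:three}]
By Lemma \ref{lem:config} and Proposition \ref{prop:four}, we may assume that we are in one of the cases (1)--(3) of Proposition \ref{prop:pencil}. Then $X\to A$ is birationally Galois with group $\Gamma$, we have $G\subseteq\Gamma$, and every character which is not degenerate is trivial on $G$. In cases (1) and (2) there are three classes, and a character is degenerate if and only if it is trivial on one of the three corresponding groups.

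\smallskip
\noindent\emph{The case $|\Gamma|=4$.} Since two directions do not suffice, $G=\Gamma$. The character which is nontrivial on $M_Q$ and $M_{Q'}$ is then trivial on $M_P$. So $M_P$ is the third subgroup of order two, and Lemma \ref{lem:kummer} gives type VI.

\smallskip
\noindent\emph{The case $|\Gamma|=9$.} A character which is nontrivial on $M_Q$ and $M_{Q'}$ is trivial on $M_P$ or on $G$. Hence $M_P,M_Q,M_{Q'},G$ are the four subgroups of order three. Choose generators $e_1,e_2,e_3$ of the first three with $e_1e_2e_3=1$. In the notation of Lemma \ref{lem:kummer}, the characters are the triples $(k_1,k_2,k_3)$ with sum $0$ modulo $3$, and $G$ is the kernel of $(1,1,1)$. This is type IV.

\smallskip
\noindent\emph{The case $|\Gamma|=8$, $|G|=2$.} By Lemma \ref{lem:III} we may assume $\Gamma\cong\ZZ_2\times\ZZ_4$, so there are three classes. Consider the four characters which are nontrivial on $G$. Inverse characters have the same support, and two directions do not suffice. So two of the four, say $\chi_2$ and $\chi_3$, have order two, and the others are $\psi^{\pm1}$ with $\psi^2=\chi_2\chi_3$. For the same reason, no two of $\psi,\chi_2,\chi_3$ are trivial on the group of the same class. Number the classes so that $\psi,\chi_2,\chi_3$ are trivial on $M_{P_1},M_{P_2},M_{P_3}$ respectively. Lemma \ref{lem:II} applies to the fields $L$ and $L'$ defined by $\langle\chi_2,\chi_3\rangle$ and $\langle\psi\rangle$, and gives type II.

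\smallskip
\noindent\emph{The case $|\Gamma|=8$, $|G|\geq4$.} Now at most one character is not degenerate. If there is one, $G$ is its kernel.

In case (3), let $e_1,e_2,e_3$ generate the three factors. At least three of the characters $(1,1,0)$, $(1,0,1)$, $(0,1,1)$, $(1,1,1)$ are trivial on $M_P$. They must be the first three, since any other three generate the dual group. So $M_P$ is generated by $e_4=e_1e_2e_3$, and $G$ is the kernel of the character taking the value $-1$ on all four $e_i$. Lemma \ref{lem:kummer} gives type VII.

In cases (1) and (2), two of the three groups attached to the classes have order two. This is clear in case (1). In case (2) there are three characters which are nontrivial on both $M_Q$ and $M_{Q'}$. At least two of them are trivial on $M_P$, so $|M_P|=2$. Call the three groups $M_1=\langle e_1\rangle$, $M_2=\langle e_2\rangle$ and $M_3$, with $e_1^2=e_2^2=1$. They generate $\Gamma$. If $e_1=e_2$, then $|M_3|\geq4$, and at least three of the four characters with $\chi(e_1)=-1$ are not degenerate. So $e_1\neq e_2$.

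There are then exactly two characters taking the value $-1$ on both $e_1$ and $e_2$. Their ratio has order two and is nontrivial on $M_3$. Hence one of them, $\chi$, is not degenerate and has kernel $G$, while the other, $\chi'$, is trivial on $M_3$. Both have order two. Put $H=\Ker\chi'$. This group has order four and contains $M_3$ and $e_1e_2$.

If $H$ is cyclic, choose a generator $e_3$, so that $e_3^2=e_1e_2$. The characters of $\Gamma$ are the triples $(k_1,k_2,k_3)\in\ZZ_2\times\ZZ_2\times\ZZ_4$ with even sum. They are generated by $(1,0,1)$ and $(0,1,1)$, and $\chi=(1,1,2)$. Lemma \ref{lem:kummer} gives type V. If $H$ is not cyclic, choose a basis $e_3,e_4$ with $e_3e_4=e_1e_2$. Then $\chi(e_i)=-1$ for all four $i$, and Lemma \ref{lem:kummer}, with $P_3=P_4$, gives type VII.
\end{proof}

\section{Examples}

Let $(X,G)$ be a primitive pair of one of the seven types. We choose a smooth model $X$ on which $G$ acts biregularly, and denote by $\bar X$ the normalization of $Z$ in $\CC(X)$. A homomorphism $\eta\colon\pi_1(A)\to G$ defines an \'etale $G$-torsor $\tilde A\to A$. The \emph{twist} of $X$ by $\eta$ is
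$$X^\eta=(X\times_A\tilde A)/G,$$
where $G$ acts diagonally, and $\bar X^\eta$ is defined in the same way. Since $G$ is abelian, it acts on $X^\eta$ through the first factor. The pairs $(X,G)$ and $(X^\eta,G)$ become isomorphic after an isogeny. The idea of killing cohomology by torsion line bundles also underlies the examples in \cite{CLZ13,CDJ14,DJL17,Zhao}.

\begin{theorem}\label{thm:twist}
For a suitable $\eta$, the group $G$ acts trivially on $H^*(\bar X^\eta,\QQ)$ and on all holomorphic forms on $X^\eta$.

Suppose moreover that the singular points of $\bar X$ are isolated and fixed by $G$, and that near each of them $\bar X$ is $\CC^n/\Delta$, with the finite group $\Delta$ and the group $G$ both acting by diagonal matrices. Then $G$ is numerically trivial on any resolution of $\bar X^\eta$ which is toric at these points and an isomorphism elsewhere.
\end{theorem}
\begin{proof}
In each type the local system $W$ is a direct sum of pieces $W_j$ with the following properties. The group $G$ acts on $W_j$ by a nontrivial character $\chi_j$. Moreover, for some $K_j\neq0$, the piece $W_j$ is an eigenspace in the local system of an intermediate cover pulled back from $Z/K_j$. The pieces are as follows.
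\begin{itemize}
\item In type I they are the anti-invariant parts of $Y_1$ and $Y_2$.
\item In type II they are spanned by $\sqrt{f_1f_2}$, by $\sqrt{f_1f_3}$, and by the pair $\sqrt h,\sqrt{f_2f_3h}$.
\item In types III and VII they are spanned by the four roots $\sqrt{h_i}$ and the six roots $\sqrt{f_if_j}$ respectively.
\item In types IV, V and VI they are spanned by the non-invariant monomials in the roots. Each of these omits one of the $f_i$, and we take $K_j=A_i$.
\end{itemize}

We choose $\eta$ so that $\chi_j\circ\eta$ is nontrivial on $\pi_1(K_j)$ for all $j$. In types IV, V and VI, we take $\eta$ surjective on each $\pi_1(A_i)$. For the other types, note that the elements of $\mathrm{Hom}(\pi_1(A),\ZZ_2)$ vanishing on $\pi_1(K_j)$ form a subgroup of index at least $4$. In types I, II and III we must avoid at most four such subgroups, and they cannot cover the group. In type VII we need $\eta_1,\eta_2,\eta_3$ with sum zero, where each $\eta_i$ lies in the complement $S_i$ of two such subgroups. Each $S_i$ contains more than half of the group. So for any $\eta_3\in S_3$ the sets $S_1$ and $\eta_3+S_2$ meet, as required.

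Consider the direct images on $A$ of $\omega_{X^\eta}$ and of the constant sheaf $\CC$ on $\bar X^\eta$. The non-invariant part of either one is a sum over $j$ of sheaves pulled back from $A/K_j$ and twisted by $(\chi_j\circ\eta)^{\pm1}$. The twist is nontrivial on the fibres of $A\to A/K_j$, so all direct images on $A/K_j$ vanish. Hence $G$ acts trivially on $H^*(\bar X^\eta,\CC)$ and on $H^*(X^\eta,\omega_{X^\eta})$. The assertion on forms follows by Serre duality and Hodge symmetry.

The local hypothesis is inherited by $\bar X^\eta$. On each exceptional fibre of a toric resolution, $G$ acts through a connected torus, and hence trivially on cohomology. The Leray spectral sequence and the finiteness of $G$ give the last assertion.
\end{proof}

In the following examples, $E$ and the $E_i$ are elliptic curves, and $\eta$ is chosen as in Theorem \ref{thm:twist}. The covers are primitive because their monodromy over $E_1\times E_2\times B$, respectively over $A$, has a transitive subgroup generated by meridians.

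\begin{example}[Type I]\label{ex:I}
Let $B$ be a curve of genus $g\geq1$, and let $L_i$ be a very ample divisor on $E_i\times B$ for $i=1,2$. Choose general smooth curves $D_i\in|2L_i|$. The projections $D_i\to B$ have no common branch point. Let $Y_i\to E_i\times B$ be the corresponding double covers. Over each point of $B$ one of the maps $Y_i\to B$ is smooth, so $X=Y_1\times_BY_2$ is smooth. Its canonical class is the pullback of $K_B+L_1+L_2$, which is ample. Thus $\Aut_{\QQ}(X^\eta)\supseteq\ZZ_2$. Since $q(X^\eta)\geq g+2$, equality holds for $g\geq2$ by Theorem \ref{thm:two}.
\end{example}

\begin{example}[Types VI and II]\label{ex:II}
Let $C_i\to E_i$, for $i=1,2,3$, be ramified double covers defined by $\sqrt{f_i}$, with involutions $\iota_i$. The threefold $T=(C_1\times C_2\times C_3)/\langle(\iota_1,\iota_2,\iota_3)\rangle$ is of type VI. Its singular points are of type $\frac12(1,1,1)$ and are fixed by the Galois group. Blowing up the singular points of a twist of $T$, we get a smooth threefold with $\Aut_{\QQ}\cong\ZZ_2^2$.

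Now let $S=(C_2\times C_3)/\langle(\iota_2,\iota_3)\rangle$, a nodal surface, and let $L$ be very ample on $S$. Take a general $s\in H^0(S,2L)$ and a nonzero $t\in H^0(S,L)$, and put $h=f_2s/t^2$. The double cover $S'\to S$ defined by $\sqrt h$ is branched along the smooth curve $s=0$ and at the nodes, so $S'$ is smooth. Let $X$ be the normalization of $T\times_SS'$. It is of type II, and it is an analytically locally trivial bundle over $S'$ with fibre $C_1$. So $X$ is smooth, and $K_X$ is the pullback of the ample class $K_T+L$. Its twist has a numerically trivial involution. The curve $s=0$ is not invariant under the involution of $S$ over $E_2\times E_3$. Hence $X\to A$ is not Galois, even after an isogeny.
\end{example}

\begin{example}[Type IV; $\Aut_{\QQ}(X)\cong\ZZ_3$]\label{ex:IV}
Let $f_i\in\CC(E_i)$ have three simple zeros and one triple pole, and let $C_i\to E_i$ be the triple cover defined by $\sqrt[3]{f_i}$. The corresponding threefold of type IV is $\bar X=(C_1\times C_2\times C_3)/\ZZ_3$. It has $27$ singular points of type $\frac13(1,1,1)$, all fixed by the Galois group. The blow-up of the singular points of $\bar X^\eta$ is a crepant resolution. It is a smooth minimal threefold of general type, and its group $\Aut_{\QQ}$ is $\ZZ_3$ by Theorems \ref{thm:twist} and \ref{thm:main}.
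\end{example}

\begin{example}[Type V; $\Aut_{\QQ}(X)\cong\ZZ_4$]\label{ex:V}
Let $f_i\in\CC(E_i)$ be nonconstant, with simple zeros and poles. Let $C_1,C_2,C_3$ be the covers defined by $\sqrt{f_1},\sqrt{f_2},\sqrt[4]{f_3}$, and let $\iota_1,\iota_2,\rho$ generate their Galois groups. Put
$$\bar X=(C_1\times C_2\times C_3)/\langle(\iota_1,\iota_2,\rho^2)\rangle,\qquad\sigma=(\iota_1,1,\rho).$$
Then $G=\langle\sigma\rangle$ has order four on $\bar X$. Every fixed point of $\rho^2$ is fixed by $\rho$. So the singular points of $\bar X$, which are terminal of type $\frac12(1,1,1)$, are all fixed by $\sigma$.

The characters of the Galois group of $\bar X$ over $E_1\times E_2\times E_3$, and their values on $\sigma$, are
$$\begin{array}{c|cccccc}
(k_1,k_2,k_3)&(0,0,0)&(1,1,2)&(1,1,0)&(0,0,2)&(1,0,\pm1)&(0,1,\pm1)\\\hline
\text{value on }\sigma&1&1&-1&-1&\mp\sqrt{-1}&\pm\sqrt{-1}
\end{array}$$
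Take $\eta$ surjective on each $\pi_1(E_i)$. By the K\"unneth formula, the $(k_1,k_2,k_3)$-eigenspace of $H^*(\bar X^\eta,\CC)$ is a tensor product of three factors. If the character is nontrivial on $\sigma$, then some $k_i$ is zero. The $i$-th factor is then the cohomology of $E_i$ with coefficients in a nontrivial local system of rank one, so it vanishes. Hence $\sigma$ acts trivially on $H^*(\bar X^\eta,\CC)$. Blowing up the singular points adds only the classes of the exceptional planes and of lines in them, and $\sigma$ fixes these classes. We obtain a smooth threefold of general type and of maximal Albanese dimension with a numerically trivial automorphism of order four. By Theorem \ref{thm:main}, its group $\Aut_{\QQ}$ is $\ZZ_4$.
\end{example}

\begin{remark}\label{rem:JLZ}
The exclusion of $\ZZ_4$ in \cite{JLZ} uses the statement in \cite[Theorem 1.7]{Jiang} that an eventual paracanonical map of degree $8$ is birationally a $\ZZ_2^3$-cover. In Example \ref{ex:V} the M-regular part of $a_*\omega$ has rank one, being the eigensheaf of $(1,1,2)$. So the eventual paracanonical map is the Albanese map, whose Galois group is $\ZZ_2\times\ZZ_4$. The other assertions of \cite[Theorem 1.3]{JLZ}, that $|\Aut_{\QQ}(X)|\leq4$ and that equality forces $q(X)=3$, are confirmed by Theorem \ref{thm:main}.
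\end{remark}

\begin{example}[Types VII and III; not isogenous to a product]\label{ex:VII}
Let $A\subset E^4$ be the abelian threefold $x_1+x_2+x_3+x_4=0$. Let $C_i\to E$, for $1\leq i\leq4$, be ramified double covers, chosen so that no point of $A$ has four branch points as coordinates. Let $\tilde X$ be the inverse image of $A$ in $C_1\times\dots\times C_4$. Any three of the $x_i$ are coordinates on $A$, so $\tilde X$ is smooth, and the diagonal involution acts freely on it. The quotient $X$ is smooth of type VII, with $K_X$ ample. Thus $\Aut_{\QQ}(X^\eta)\cong\ZZ_2^2$. Together with any subgroup of order two, $X^\eta$ gives a pair of type III. This pair requires four directions, so it is not of type I or II after any isogeny.

The threefold $X^\eta$ is not isogenous to a product of curves. Otherwise some \'etale cover of $\tilde X$ would be a product of three curves of genus at least two. Each of its four maps onto the curves $C_i$ would factor through one of the three projections, by the rigidity lemma of \cite{Cat00}. This is impossible, because any two of these maps are independent.
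\end{example}

These examples complete the proof of Theorem \ref{thm:converse}.

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (1) follows from Lemma \ref{lem:inclusion}, Theorem \ref{thm:main} and the examples. The trivial group occurs whenever the Albanese map is birational onto its image.

If $q(X)\geq4$, then $\dim A_Z\leq2$, and Theorem \ref{thm:two} applies. Then $K_1$ and $K_2$ are elliptic curves, and $B$ is a curve generating an abelian variety of dimension $q(X)-2\geq2$. This proves (2).

Suppose that $\Aut_{\QQ}(X)$ is $\ZZ_3$ or $\ZZ_4$. Then an \'etale cover $X'$ of $X$ is of type IV or V. It is birational to $T=(C_1\times C_2\times C_3)/\Delta$, where $C_i\to E_i$ is the cyclic cover defined by the relevant root of $f_i$, and $\Delta$ has order $3$ or $2$ respectively. Each $C_i\to E_i$ is ramified, because $X'$ is of general type. The group $\Delta$ acts on $C_i$ as the unique subgroup of prime order of its Galois group. So it has a finite nonempty set of fixed points on the product. The singular points of $T$ are therefore of type $\frac13(1,1,1)$ or $\frac13(1,1,2)$ in the first case, and of type $\frac12(1,1,1)$ in the second. They are canonical and $K_T$ is ample, so $T$ is the canonical model of $X'$. It is \'etale over the canonical model of $X$. Hence the latter is singular, and it is not Gorenstein in the case of $\ZZ_4$. Together with Examples \ref{ex:IV} and \ref{ex:VII}, this proves (3) and (4).
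\end{proof}

\begin{question}
Does $\Aut(X)$ act faithfully on $H^*(X,\ZZ)$ for every smooth projective threefold $X$ of general type and of maximal Albanese dimension? By Theorem \ref{thm:main}, only the seven types above need to be examined.
\end{question}

\end{document}
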